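# Nonlinear Luttinger liquid: All singularities of the universal line shape and exact asymptotics of the Green function

Claude

*Autonomous unpublished manuscript*

## Abstract

**We determine every singularity of the Imambekov–Glazman line shape $D_\eta(s)$. Besides the known edges $s=\pm1$, it has thresholds at $s=\pm1/n$, infinitely many for noninteger $\eta$, and it is real analytic between them. At each threshold we obtain the exponent, the amplitude and a convergent expansion. These data give the asymptotics of the Painlevé IV Green function of Price, Kovrizhin and Lamacraft in both real directions, including all harmonics and constants. The single mobile impurity gives the leading term only for $3/4<\eta<9/4$. The proof uses no determinant and extends to Benjamin–Ono dynamics at any coupling.**

## 1 Introduction

In a linear Luttinger liquid the spectral weight of a chiral operator lies on the sound line $\omega=v_Fk$. Band curvature spreads it over a window of width $k^2/m$. Imambekov and Glazman [1] showed that the resulting line shape is a universal function $D_\eta(s)$ of $s=(\omega-v_Fk)/(k^2/2m)$, with $\eta=(K^{1/2}+K^{-1/2})/2$ fixed by the Luttinger parameter. They found the exponents at $s=\pm1$ from the mobile impurity model, reviewed in Ref. [2], and computed the interior numerically. Edge prefactors follow from form factors [3, 4].

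Price, Kovrizhin and Lamacraft [5] identified the corresponding Green function with a Painlevé IV tau function of $\sigma=x\sqrt{m/t}$. They fixed the solution at $\sigma\to i\infty$ and reached the real axis by numerical integration. This leaves open its exact behaviour at large real $\sigma$, and the analytic structure of $D_\eta(s)$.

The closest work on the second question is by Kozlowski [6]. He showed that several excitations with equal velocities produce thresholds in the XXZ chain. He obtained the leading singularity of each integral in a form factor series, whose construction rests on unproved hypotheses. The term $n^2/2$ in our exponents and the ratio of sines in our amplitudes already appear there. Singularities at $1/n$ also occur for sums of squared random weights [7]. On the Painlevé side, expansions of generic tau functions in harmonics with Barnes coefficients were found in Refs. [8, 9], and asymptotics of the Clarkson–McLeod solutions in Ref. [10].

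In this work we answer both questions for the fully summed Green function, with no assumption on the convergence of a form factor expansion. We write $D_\eta$ as a probability density and show that it can be singular only where all excitations have the same velocity. We then expand it to all orders at these points. The results are Eq. (20) for the line shape and Eq. (24) for the Green function.

## 2 Sum over Young diagrams

*Definitions.* Fix $\theta>0$ and a real $\eta\ne0$, and put
$$z=\eta\sqrt\theta,\qquad \Delta=\eta^2,\qquad \Theta=\max(1,\theta).$$
The box $(i,j)$ of a Young diagram $\lambda$ has content $c=(j-1)-\theta(i-1)$, arm length $\mathsf a$ and leg length $\mathsf l$. Define
$$W_z(\lambda)=\prod_{\square\in\lambda}\frac{(z+c)^2}{(\mathsf a+\theta\mathsf l+1)(\mathsf a+\theta\mathsf l+\theta)},\tag{1}$$
$$G_L(x,t)=\Big(\frac{2\pi}L\Big)^{\Delta}\sum_\lambda W_z(\lambda)\exp\Big[i\frac{2\pi x}{L}|\lambda|-i\Big(\frac{2\pi}L\Big)^2\frac tm\sum_{\square\in\lambda}c\Big],\qquad \operatorname{Im}x>0.\tag{2}$$

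At $\theta=1$ this is the Lehmann sum of Ref. [5], the diagram labelling a particle–hole state of free fermions. For other $\theta$ it is the correlator of the same vertex operator under the chiral Calogero–Sutherland, or quantum Benjamin–Ono, Hamiltonian [11, 12, 13]. Its eigenstates are Jack functions, and (1) follows from their specialization formula [14, §VI.10]. We take (2) as the definition of the problem.

*Thermodynamic limit.* Let $\Omega$ be the Thoma simplex. Its points $\xi=(\alpha,\beta)$ are pairs of nonincreasing nonnegative sequences with $\sum(\alpha_i+\beta_i)\le1$, and it is compact in the product topology. Here $\alpha_i$ and $\beta_i$ are the fractions of the momentum carried by particles and holes. Associate with $\xi$ the probability measure
$$\nu=\sum_i\alpha_i\delta_{\alpha_i}+\sum_i\beta_i\delta_{-\theta\beta_i}+\Big(1-\sum_i(\alpha_i+\beta_i)\Big)\delta_0,\qquad p_j=\int k^{j-1}d\nu(k).\tag{3}$$
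The $p_j$ are continuous on $\Omega$, and $p_1=1$. We use three results on $z$-measures [15, 16].

- **(F1)** $\sum_{|\lambda|=N}W_z(\lambda)=(\Delta)_N/N!$. Under the normalized weights, the Frobenius coordinates of $\lambda$ divided by $N$ converge in law to a probability measure $P_z$ on $\Omega$.
- **(F2)** Writing $E$ for the average over $P_z$, the Jack function $P_\lambda$, as a polynomial in the $p_j$, satisfies $E[P_\lambda]=(\Delta)_{|\lambda|}^{-1}\prod_\square (z+c)^2/(\mathsf a+\theta\mathsf l+\theta)$.
- **(F3)** If $z=J\theta$ with $J$ a positive integer, $P_z$ lives on $\alpha_1+\dots+\alpha_J=1$, with density proportional to $\prod\alpha_i^{\theta-1}\prod_{i<j}|\alpha_i-\alpha_j|^{2\theta}$.

These are Propositions 1.1 and 1.5, Theorems 1.6 and 1.8, and Remark 1.10 of Ref. [15]. They apply to every real $z\neq0$, since the weights (1) are nonnegative.

A diagram with $N$ boxes has at most $\sqrt N$ diagonal boxes. Summing along its rows and columns therefore gives, uniformly in $\lambda$,
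$$jN^{-j}\sum_{\square\in\lambda}c^{\,j-1}=p_j+O(N^{-1/2}),\tag{4}$$
with $p_j$ evaluated at the rescaled Frobenius coordinates. By (F1) and dominated convergence, $G_L\to G=(m/t)^{\Delta/2}g(\sigma)$ for $t>0$, where
$$g(\sigma)=\frac1{\Gamma(\Delta)}\int_0^\infty dk\,k^{\Delta-1}e^{ik\sigma}\hat D(k^2/2),\qquad \hat D(\tau)=E\,e^{-i\tau S},\qquad S\equiv p_2.\tag{5}$$
Thus the line shape $D$, normalized to unit area, is the law of $S=\sum\alpha_i^2-\theta\sum\beta_i^2\in[-\theta,1]$. We exclude $z=\theta$ and $z=-1$, for which it is a delta function.

*Duality.* Transposing $\lambda$ preserves (1) if $(\eta,\theta)\to(-\eta,1/\theta)$, and sends $c\to-c/\theta$. Hence
$$D_{\eta,\theta}(s)=\theta^{-1}D_{-\eta,1/\theta}(-s/\theta),\qquad g_{\eta,\theta}(-\bar\sigma)=\theta^{-\Delta/2}\,\overline{g_{-\eta,1/\theta}(\sigma/\sqrt\theta)}.\tag{6}$$
It is enough to treat $s\ge0$ and $\sigma\to+\infty$.

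## 3 Virasoro identities and singularities of the line shape

For $\ell=1,2$ define vector fields by $V_\ell\,p_j=j(p_{j+\ell}-p_{\ell+1}p_j)$. Every smooth function $F$ of finitely many $p_j$ satisfies
$$E[V_\ell F+B_\ell F]=0,\tag{7}$$
where
$$B_1=2z+1-\theta-(\Delta+1)S,\qquad B_2=\theta+2(z+1-\theta)S-(\Delta+2)p_3 .$$
These are Virasoro constraints, closely related to the reversibility of Olshanski's diffusion on $\Omega$ [17]. We prove them in Appendix A.

The key observation is that
$$V_1S=2v,\qquad v\equiv p_3-p_2^2=\operatorname{Var}_\nu(k).\tag{8}$$
So $v$ vanishes only when $\nu$ is a point mass. By (3), this happens at exactly three kinds of point:

- the point $\xi_n$ with $n$ particles $\alpha_i=1/n$, where $S=1/n$;
- the point with $n$ holes $\beta_i=1/n$, where $S=-\theta/n$;
- the point $\xi=0$, where $S=0$.

### 3.1 Analyticity between thresholds

We integrate by parts as in Malliavin calculus. Put $T=V_1/2v$, so that $TS=1$, and $Q=B_1/2v-V_1v/2v^2$. If $\psi$ vanishes near $v=0$, Eq. (7) applied to $f(S)\psi/2v$ and iterated gives
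$$E\big[f^{(M)}(S)\,\psi\big]=(-1)^ME\big[f(S)\,(T+Q)^M\psi\big].\tag{9}$$

*The flow of $T$.* Let $q_j(u)=\int k^{j-1}(1-uk)^{-j}d\nu$ for $|u|<1/(2\Theta)$. Since $q_j'=jq_{j+1}$, the functions $p_j(u)=q_j/q_1^j$ obey $dp_j/du=q_1V_1p_j$. They are holomorphic, with bounds independent of $\xi$.

Fix $v_0>0$. If $v(\xi)\ge v_0$, then $dS/du\ge2v_0$ at $u=0$, so we can use $\epsilon=S(u)-S(0)$ as the parameter. This gives the trajectory $p_j(\epsilon)$ of $T$. Along it, $v$ and $Q$ are bounded and holomorphic in a disc whose radius does not depend on $\xi$. Moreover
$$(T+Q)^M\psi=\partial_\epsilon^M\Big[\psi\big(p(\epsilon)\big)\exp\int_0^\epsilon Q\,d\epsilon'\Big]_{\epsilon=0}.\tag{10}$$

*Cutoffs.* For each $M$ choose a smooth $\chi_M$ equal to $1$ on $(-\infty,v_0]$ and $0$ on $[2v_0,\infty)$, with $|\chi_M^{(j)}|\le(CM)^j$ for $0\le j\le M$. These are the standard Ehrenpreis cutoffs [18, §1.4]. Here and below, constants $C$ do not depend on $M$.

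If $\phi$ and $H$ are bounded and holomorphic in a fixed disc about $0$, and $\phi$ is real on the real axis, then
$$\big|\partial_\epsilon^M\big[\chi_M(\phi(\epsilon))H(\epsilon)\big]_{\epsilon=0}\big|\le C^{M+1}M!.\tag{11}$$
To see this, replace $\chi_M$ by its Taylor polynomial of degree $M$ at $\phi(0)$. The derivative is unchanged, the polynomial is at most $e^{2CM\sup|\phi|}$ in modulus on the disc, and Cauchy's estimate applies.

Taking $\psi=1-\chi_M(v)$ in (9) and (10) now gives
$$\big|E\big[f^{(M)}(S)\,(1-\chi_M(v))\big]\big|\le C^{M+1}M!\,\sup|f|.\tag{12}$$
A measure whose $M$th derivative has total variation at most $C^{M+1}M!$ on an interval, for every $M$, has a real analytic density there.

Suppose a closed interval avoids $0$, $1/n$ and $-\theta/n$. By compactness $v$ is bounded below when $S$ lies in it, so $\chi_M(v)=0$ there if $v_0$ is small. Hence $D$ is analytic in its interior.

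### 3.2 The sound line

The thresholds accumulate at $s=0$, and there we use $V_2$. Let $\varrho$ be the largest $|k|$ in the support of $\nu$. The corresponding atom has mass at least $\varrho/\Theta$, so $\varrho^3\le\Theta p_3$.

Writing covariances as double integrals gives $\operatorname{Var}_\nu(k^2)\le4\varrho^2v$ and $|\operatorname{Cov}_\nu(k^2,k)|\le2\varrho v$. Therefore
$$|V_2v|=\big|3\operatorname{Var}_\nu(k^2)-4S\operatorname{Cov}_\nu(k^2,k)\big|\le20\varrho^2v.\tag{13}$$
Also $B_2\to\theta$ as $p_3\to0$.

Given $q>0$, we can thus choose a smooth $\psi(p_3)\ge0$, equal to $1$ near $0$, on whose support $B_2-20q\varrho^2\ge\theta/2$. We can also make $\psi'$ vanish near all the values $1/n^2$ and $\theta^2/n^2$. Then $v$ is bounded below on the support of $\psi'$. Eq. (7) with $\ell=2$ and $F=\psi\,(v+\delta)^{-q}$ gives
$$\tfrac\theta2E\big[\psi\,(v+\delta)^{-q}\big]\le-E\big[\psi'\,(V_2p_3)(v+\delta)^{-q}\big]\le C,$$
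uniformly in $\delta>0$. Where $\psi\neq1$ and $|S|$ is small, $v=p_3-S^2$ is bounded below. Letting $\delta\to0$, we find that $v^{-q}$ is integrable on $\{S\in I\}$, for some interval $I$ about $0$ depending on $q$.

Now $(T+Q)^M1$ is a polynomial in the $p_j$ divided by $v^{2M}$. Take $q=2M$ and $f$ supported in $I$. Each step leading to (9) then remains valid with $\psi=1$, as one sees by replacing $v$ with $v+\delta$ in denominators and using dominated convergence. So the $M$th derivative of $D$ is a finite measure on $I$. Since $M$ is arbitrary, $D$ has any prescribed number of continuous derivatives in a small enough neighbourhood of $0$.

### 3.3 The thresholds

Define
$$a_n=(\eta-n\sqrt\theta)^2,\qquad b_n=\tfrac12(n-1)(n\theta+1),\qquad \kappa_n=a_n+b_n,\qquad C_n=\prod_{j=1}^n\frac{\Gamma(j\theta)}{\Gamma(z-(j-1)\theta)^2}.\tag{14}$$
We often drop the index on $a,b,\kappa$. Our exclusion of $z=\theta$ ensures $\kappa>0$ for $n\ge1$.

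Near $\xi_n$, write $\alpha_i=k_i$ for $i\le n$ and $r=1-\sum k_i$. Write the remaining coordinates as $r\xi'$, with $\xi'\in\Omega$. Appendix B proves that on the open set $\Theta r<k_n$,
$$dP_z=\frac{\Gamma(\Delta)\Gamma(\theta)^n}{\prod_{j=0}^{n-1}\Gamma(z-j\theta)^2}\prod_{i<j}(k_i-k_j)^{2\theta}\prod_{i=1}^nk_i^{\zeta}\,\Phi(k_i)\;dk_1\cdots dk_{n-1}\,\frac{r^{a-1}dr}{\Gamma(a)}\,dP_{z-n\theta}(\xi'),\tag{15}$$
where
$$\zeta=2z-(2n-1)\theta-1,\qquad \Phi(k)=\exp\Big[-2\theta\sum_{j\ge1}\frac{p_j(\xi')}{j}\Big(\frac rk\Big)^j\Big].$$
We read $u^{-1}/\Gamma(0)$ as $\delta(u)$. Eq. (15) is exact. It describes $n$ hard particles together with a soft cloud of charge $\eta-n\sqrt\theta$.

Set $k_i=(1-r)/n+\sqrt w\,\hat y_i$, where $\hat y$ is a unit vector with $\sum\hat y_i=0$. For $n=1$ take $w=0$. Then
$$S-\frac1n=w-\rho,\qquad \rho=\frac{2r}n-\Big(\frac1n+S(\xi')\Big)r^2 .\tag{16}$$
For small $w$ and $\rho$, their joint law is (Appendix B)
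$$\mathcal A_n\,\frac{w^{b-1}}{\Gamma(b)}\,\frac{\rho^{a-1}}{\Gamma(a)}\,h(w,\rho)\,dw\,d\rho,\qquad \mathcal A_n=\Gamma(\Delta)\,C_n\,(2\pi)^{\frac{n-1}2}\,n^{\frac12-\Delta}\Big(\frac{n^2}2\Big)^{\kappa_n},\tag{17}$$
where
$$h(w,\rho)=\Big\langle\Big(\frac{2r}{n\rho}\Big)^{a-1}\frac2n\frac{\partial r}{\partial\rho}\prod_{i=1}^n(nk_i)^\zeta\,\Phi(k_i)\Big\rangle=\sum_{p,q\ge0}h_{pq}w^p\rho^q.\tag{18}$$
The normalized average is over $\xi'$ with law $P_{z-n\theta}$, and over $\hat y$ with weight $\prod|\hat y_i-\hat y_j|^{2\theta}$.

Choose $R$ so that both $v$ and the expression being averaged are bounded holomorphic functions of $(\sqrt w,\rho)$ for $|w|,|\rho|<4R$, uniformly in $\hat y$ and $\xi'$. The symmetry $\hat y\to-\hat y$ makes $h$ holomorphic in $(w,\rho)$. We have $h_{00}=1$, and every $h_{pq}$ is a finite combination of angular averages and of the moments (F2).

*Removing the rest of $\Omega$.* The point $\xi_n$ is the only one with $S=1/n$ and $v=0$. By compactness there are $v_0,\delta>0$ such that $v\le2v_0$ and $|S-1/n|\le\delta$ force $\xi$ into the region $w,\rho<R$. Take $\rho_1<R/4$ so small that $v<v_0$ for $w,\rho\le2\rho_1$, and reduce $\delta$ below $\rho_1/4$. For $|S-1/n|<\delta$,
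$$1=\mathbb 1[\rho<\rho_1]+\chi_M(v)\,\mathbb 1[\rho\ge\rho_1]+\big(1-\chi_M(v)\big),$$
where both indicators are zero outside that region.

The third term obeys (12). The second is absent if $ab=0$. Otherwise its density at $s=1/n+\epsilon$ is an integral over $\rho_1\le\rho\le R$, $\hat y$ and $\xi'$, with $w=\rho+\epsilon$. Since $w$ stays away from zero, (11) bounds its $M$th derivative by $C^{M+1}M!$.

The sum of these two terms does not depend on $M$, so its density is analytic. We conclude that
$$D\Big(\frac1n+\epsilon\Big)=\text{analytic}+\mathcal A_n\int_0^{\rho_1}d\rho\,\frac{\rho^{a-1}}{\Gamma(a)}\frac{(\rho+\epsilon)_+^{b-1}}{\Gamma(b)}\,h(\rho+\epsilon,\rho).\tag{19}$$

### 3.4 Final result

The integral in (19) is evaluated in Appendix C. Combining it with Sections 3.1 and 3.2 gives our main result.

*The line shape $D$ is an integrable function, real analytic outside the points $0$, $1/n$ and $-\theta/n$. For every $M$ it is of class $C^M$ in some neighbourhood of $0$. Near $s=1/n$,*
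$$\boxed{\;D\Big(\frac1n+\epsilon\Big)=\text{analytic}+\mathcal A_n\,X_{a_n,b_n}(\epsilon)\sum_{j\ge0}\frac{e_{n,j}}{(\kappa_n)_j}\,\epsilon^j\;}\tag{20}$$
*where the series converges for small $\epsilon$, $e_{n,0}=1$, and*
$$e_{n,j}=\sum_{p+q=j}(-1)^q(b_n)_p(a_n)_q\,h_{pq}.$$
*For noninteger $\kappa=a+b$,*
$$X_{a,b}(\epsilon)=\frac{|\epsilon|^{\kappa-1}}{\Gamma(\kappa)\sin\pi\kappa}\times\begin{cases}\sin\pi b,&\epsilon>0,\\ \sin\pi a,&\epsilon<0,\end{cases}\tag{21}$$
*and for integer $\kappa$,*
$$X_{a,b}(\epsilon)=\frac{(-1)^\kappa\epsilon^{\kappa-1}}{\Gamma(\kappa)}\Big[\frac{\sin\pi b}{\pi}\log|\epsilon|-\cos(\pi b)\,\mathbb 1[\epsilon<0]\Big].\tag{22}$$
*The points $-\theta/n$ follow from (6).*

The function $X$ is never analytic at $0$, so $1/n$ is a singular point exactly when $C_n\neq0$.

The series (20) determine $D$ completely. Start from $D=0$ for $s>1$. If $D$ is known to the right of $1/n$, subtracting the singular series gives the analytic part, and hence $D$ just to the left. Analytic continuation then reaches $1/(n+1)$.

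*Free fermion dispersion.* At $\theta=1$ the exponent at $s=\pm1/n$ is
$$(\eta\mp n)^2+\tfrac12(n^2-3).\tag{23}$$
For $n=1$ this is the result of Ref. [1]. For noninteger $\eta$, every threshold is present. For odd $n$ the singular part lies entirely on the side facing $s=0$, while for even $n$ it generically appears on both sides.

Expanding (18) to first order at $n=1$, with $E[S]$ obtained from $E[B_1]=0$, gives
$$D_\eta(s)=\frac{\Gamma(\eta^2)\,(1-s)^{a-1}}{2^{a}\,\Gamma(\eta)^2\,\Gamma(a)}\Big[1+\frac{\eta(\eta-4)}4(1-s)+\dots\Big],\qquad a=(\eta-1)^2 .$$
As a check, (F3) gives $D_2(s)=3\sqrt{2s-1}$ on $(\frac12,1)$. This agrees with the last formula at $s=1$. It also agrees with (20) at $s=\frac12$, where $a=0$, $b=\frac32$ and $\mathcal A_2=\frac32\sqrt{2\pi}$.

*Electron spectral function.* Including the left movers convolves $D_\eta$ with $s_+^{\bar\Delta-1}/\Gamma(\bar\Delta)$, where $\bar\Delta=\eta^2-1>0$ [1]. This fractional integral preserves local analyticity. In (19) it raises the index of each $w^{b+p-1}/\Gamma(b+p)$ by $\bar\Delta$.

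Thus (20) also holds for the electron, with the same $\mathcal A_n$ and $e_{n,j}$, and with $b_n\to b_n+\bar\Delta$ in $X$ and in $(\kappa_n)_j$. At $n=1$ the ratio of amplitudes on the two sides is $\sin\pi\bar\Delta/\sin\pi a_1$, which is Eq. (13) of Ref. [1].

### 3.5 Green function and mobile impurity asymptotics

We now control $D$ on the whole real line, so we can transform back to real space (Appendix D). The function $g$ extends smoothly to real $\sigma$, and as $\sigma\to+\infty$,
$$\boxed{\;g(\sigma)\sim\sum_{n\ge0}(2\pi)^{n/2}C_n\,e^{\frac{i\pi}4(2a_n-2b_n-1)}\,\sigma^{\Delta-1-2\kappa_n}\,e^{in\sigma^2/2}\Big[1+\sum_{j\ge1}\frac{g_{n,j}}{\sigma^{2j}}\Big].\;}\tag{24}$$
Here (14) is also used at $n=0$, with $C_0=1$. The expansion is asymptotic: for any $M$, finitely many terms leave an error $O(\sigma^{-M})$. The $g_{n,j}$ are fixed by the $e_{n,j}$ for $n\geq1$, and by the moments of $S$ for $n=0$. The limit $\sigma\to-\infty$ follows from (6).

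At $\theta=1$ and $\eta>0$, the leading part of the $n$th harmonic is
$$g_n(\sigma)=(2\pi)^{n/2}\,\frac{G_B(1+n)\,G_B(1+\eta-n)^2}{G_B(1+\eta)^2}\,e^{\frac{i\pi}4[2(\eta-n)^2-n^2]}\,\sigma^{-\eta^2+4n\eta-3n^2}\,e^{in\sigma^2/2},\tag{25}$$
where $G_B$ is the Barnes function. Since $g\sim(-i\sigma)^{-\eta^2}$ at $\sigma\to i\infty$, this is the connection formula, including its normalization, for the tau function of Ref. [5].

The term $n=1$ is the mobile impurity power law with which Ref. [5] compared its numerical solution. The exponent in (25) is largest at the integer nearest $2\eta/3$. The single impurity therefore dominates only for $3/4<\eta<9/4$, a range which contains the three values plotted there. For $\eta>9/4$ both the frequency and the power of the leading term change, and the strongest singularity of $D_\eta$ lies inside the continuum.

For the Laughlin values $\eta=\nu^{-1/2}$, the ratio $|g_2/g_1|\propto\sigma^{4\eta-9}$ decays only as $\sigma^{-0.056}$ at filling $1/5$. At filling $1/7$ it grows.

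Our derivation did not use the Painlevé equation, which therefore provides an independent formal check. Ref. [5] gives
$$(y'')^2+(\sigma y'-y)^2=4iy'(y'+\eta)^2,\qquad y=i\partial_\sigma\log g .$$
Expand around a dominant harmonic $n\geq1$, so that $y'\simeq-n$. The nonoscillating terms of order $\sigma^0$ require
$$\sigma^6\,g_{n+1}\,g_{n-1}/g_n^2=i\,n(\eta-n)^2 .$$
Eq. (25) satisfies this identically.

## 4 Conclusion

The universal line shape has a threshold for each way of sharing the momentum equally among $n$ particles or $n$ holes, provided the corresponding amplitude is nonzero. It is analytic between the thresholds, which become progressively weaker as they approach the sound line. Each one produces a harmonic of the Green function, and at strong interaction a cluster of several particles dominates the supersonic side. All of this holds for every Benjamin–Ono coupling.

We have worked within the universal Hamiltonian and have not addressed corrections to it in microscopic models. Two questions remain: whether the sum over $n$ in (24) can be resummed to a convergent series, and how the thresholds are rounded at finite temperature.

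## Appendix A: Virasoro identities

First let $z=J\theta$. Multiply the $\alpha_i$ by an independent Gamma variable of shape $\Delta=\theta J^2$. By (F3), the products $k_i$ have density proportional to
$$\prod_i k_i^{\theta-1}e^{-k_i}\prod_{i<j}|k_i-k_j|^{2\theta}.$$

Let $F$ be a monomial of degree $d$ in the power sums $p_j=\sum k_i^j$. Integrate $L_\ell=\sum k_i^{\ell+1}\partial_i$ by parts. There are no boundary terms. With $p_0=J=z/\theta$ we have
$$2\sum_{i<j}\frac{k_i^{\ell+1}-k_j^{\ell+1}}{k_i-k_j}=\sum_{q=0}^\ell p_qp_{\ell-q}-(\ell+1)p_\ell .$$
It follows that $L_\ell F+(d_\ell-p_{\ell+1})F$ has zero mean, where
$$d_\ell=\theta\sum_{q=0}^\ell p_qp_{\ell-q}+\ell(1-\theta)p_\ell .$$

Integrating out the Gamma variable multiplies a term of degree $d'$ by $(\Delta)_{d'}$. On $\Omega$ we therefore get
$$E\big[L_\ell F+d_\ell F-(\Delta+d+\ell)p_{\ell+1}F\big]=0 .$$
Since $V_\ell F=L_\ell F-d\,p_{\ell+1}F$, this is (7) with $B_\ell=d_\ell-(\Delta+\ell)p_{\ell+1}$.

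By (F2), the left side of (7) is a rational function of $z$. It vanishes at infinitely many points, and so for all real $z\ne0$. Polynomial approximation in the $C^1$ norm extends the identity to smooth $F$.

## Appendix B: Removing $n$ rows

Let $\lambda$ consist of a first row of length $l$ above a diagram $\mu$. The hook factors of the first row telescope down each column of $\mu$, so (1) gives
$$W_z(\lambda)=W_{z-\theta}(\mu)\,\frac{(z)_l^2}{l!\,(\theta)_l}\prod_{\square\in\mu}f(l-c),\qquad f(u)=\frac{u(u+\theta-1)}{(u+\theta)(u+2\theta-1)},\tag{26}$$
with contents measured in $\mu$. For $u\ge1$ we have $0<f(u)<1$ and $\log f(u)=-2\theta/u+O(u^{-2})$.

Apply (26) $n$ times, and let $\mu$ now denote what lies below row $n$. Consider diagrams with $N$ boxes in a compact part of the set $\Theta r<k_n$, with $k_i=\lambda_i/N$ and $r=|\mu|/N$. As $N\to\infty$, removing row $i$ produces three kinds of factor.

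1. The Pochhammer symbols give $\Gamma(\theta)\,\Gamma(z-(i-1)\theta)^{-2}\,\lambda_i^{2z-(2i-1)\theta-1}(1+o(1))$. If the reciprocal Gamma function vanishes, so does the weight for large $N$.

2. Each row $j$ with $i<j\le n$ gives $(1-k_j/k_i)^{2\theta}+o(1)$. This is uniform even as $k_j\to k_i$. Indeed $f<1$, so keeping only the boxes with $\lambda_i-c\ge\delta N$ bounds the product by $O(\delta^{2\theta})$ when $k_i-k_j<\delta$.

3. The boxes of $\mu$ give $\exp[-2\theta\sum_\square(\lambda_i-c)^{-1}+O(1/N)]$. Since $|c|\le\Theta|\mu|$, we may expand in $c/\lambda_i$ with uniform geometric convergence. By (4) the result is $\Phi(k_i)+o(1)$.

By (F1), the measure $N^{-a}W_{z-n\theta}(\mu)$ converges weakly to $r^{a-1}dr/\Gamma(a)\times dP_{z-n\theta}$. If $a=0$, only the empty diagram contributes. The sums over $\lambda_1,\dots,\lambda_{n-1}$ are Riemann sums, and the normalization is $N!/(\Delta)_N\sim\Gamma(\Delta)N^{1-\Delta}$. The powers of $N$ cancel because
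$$n\zeta=\Delta-a-2b-1 .\tag{27}$$
This proves (15). Formulas of this type for correlation functions at integer $\theta$ appear in Ref. [15].

To obtain (17), put $y=\sqrt w\,\hat y$, so that $dk_1\cdots dk_{n-1}=n^{-1/2}d^{n-1}y$. Mehta's integral [19], with the centre of mass removed, reads
$$\int_{y_1>\dots>y_n}\prod_{i<j}(y_i-y_j)^{2\theta}e^{-|y|^2/2}\,d^{n-1}y=(2\pi)^{\frac{n-1}2}\prod_{j=1}^n\frac{\Gamma(j\theta)}{\Gamma(\theta)} .$$
By homogeneity, the radial measure is this constant times $2^{-b}w^{b-1}dw/\Gamma(b)$. The factors $\prod k_i^\zeta$ and $r^{a-1}dr$ supply $n^{-n\zeta}(n/2)^a\rho^{a-1}d\rho$, and what remains is (18). Collecting powers with (27) gives $\mathcal A_n$.

## Appendix C: The threshold integral

If $a=0$ or $b=0$, Eq. (20) follows at once from (19). Let $a,b>0$, and suppose first that $\kappa$ is not an integer. For $0<|\epsilon|<\rho_1$,
$$\int_0^{\rho_1}\rho^{a-1}(\rho+\epsilon)_+^{b-1}d\rho=\Gamma(a)\Gamma(b)X_{a,b}(\epsilon)+\sum_{j\ge0}\binom{b-1}{j}\frac{\rho_1^{\kappa-1-j}\epsilon^j}{\kappa-1-j}.\tag{28}$$
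For $\kappa<1$ this follows by extending the integral to infinity, where it becomes a Beta integral, and expanding the tail. Other values follow by analytic continuation in $a$ and $b$.

Apply (28) to each term of (18), replacing $(a,b)$ by $(a+q,b+p)$. From (21),
$$X_{a+q,b+p}=(-1)^q\,X_{a,b}\,\epsilon^{p+q}/(\kappa)_{p+q},$$
so the singular parts add up to the series in (20). It converges because $\sum_{p+q=j}(b)_p(a)_q\le(\kappa)_j$ and $|h_{pq}|\le CR^{-p-q}$.

For $|\epsilon|\le\rho_1/2$, the regular part of the $(p,q)$ integral is at most $C(2\rho_1)^{p+q}$. Since $\rho_1<R/4$, the regular parts sum to an analytic function.

If $\kappa$ is an integer, hold $h$ and $b$ fixed. The integral in (19) is holomorphic in $a$, so it equals its mean over a small circle about the true value of $a$. The preceding bounds hold uniformly on that circle, after reducing $|\epsilon|$ if necessary, so the mean of the regular part is analytic in $\epsilon$.

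In the Laurent expansion of (21) in $a$, the pole term is a multiple of $\epsilon^{\kappa-1}$. The constant term is (22) plus another such multiple. The mean of the singular part is therefore that of (20) with (22), up to an analytic function.

## Appendix D: Stationary phase

Multiply $X_{a,b}(\epsilon)\epsilon^j/(\kappa)_j$ by a smooth cutoff equal to $1$ near $0$. As $\tau\to+\infty$, its Fourier transform is
$$e^{i\pi(a-b)/2}\,\tau^{-\kappa}(i\tau)^{-j}+O(\tau^{-\infty}).$$
This follows from (21) and the identity $e^{-i\pi a}\sin\pi b+e^{i\pi b}\sin\pi a=\sin\pi\kappa$. The integer case follows by taking the limit.

Fix $M$. By Section 3.2, $D$ is $C^M$ near $0$, and only finitely many thresholds lie outside that neighbourhood. Subtracting finitely many such cut-off terms leaves a compactly supported $C^M$ function. Hence
$$\hat D(\tau)\sim\sum_{n\ge1}\mathcal A_n\,e^{i\pi(a_n-b_n)/2}\,\tau^{-\kappa_n}e^{-i\tau/n}\sum_{j\geq0}\frac{e_{n,j}}{(i\tau)^j}+\text{hole terms}.\tag{29}$$
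After finitely many terms, the remainder and each of its derivatives are $O(\tau^{-M})$.

Split the integral (5) with a smooth cutoff near $k=0$. The part near the origin has the endpoint expansion
$$(-i\sigma)^{-\Delta}\sum_{j\ge0}\frac{(\Delta)_{2j}}{j!}\,E[S^j]\Big(\frac{i}{2\sigma^2}\Big)^j,$$
which is the term $n=0$ of (24).

In the other part insert (29). The $j$th derivative in $k$ of the remainder is $O(k^{j-2M})$. For $j<2M-\Delta$, its integral is therefore $C^j$ up to the real axis, and is $O(\sigma^{-j})$ by integration by parts.

The explicit terms are oscillatory integrals with quadratic phase, smooth up to the real axis. For $\sigma>0$ the hole terms have no stationary point and are $O(\sigma^{-\infty})$. The $n$th particle term has phase $k\sigma-k^2/2n$, which is stationary only at $k=n\sigma$. It contributes a series in $\sigma^{-2}$ with leading term
$$\frac{\mathcal A_n}{\Gamma(\Delta)}\,e^{i\pi(a-b)/2}\,2^{\kappa}\,(n\sigma)^{\Delta-1-2\kappa}\sqrt{2\pi n}\;e^{-i\pi/4}\,e^{in\sigma^2/2}.$$
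On substituting (17), the powers of $n$ cancel and we obtain (24).

## References

[1] A. Imambekov and L. I. Glazman, Science **323**, 228 (2009), arXiv:0806.4779.

[2] A. Imambekov, T. L. Schmidt and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012).

[3] A. Shashi, L. I. Glazman, J.-S. Caux and A. Imambekov, Phys. Rev. B **84**, 045408 (2011).

[4] N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, J. Stat. Mech. P09001 (2012).

[5] T. Price, D. L. Kovrizhin and A. Lamacraft, SciPost Phys. **2**, 005 (2017), arXiv:1606.08702.

[6] K. K. Kozlowski, *On singularities of dynamic response functions in the massless regime of the XXZ spin-1/2 chain*, arXiv:1811.06076.

[7] B. Derrida and H. Flyvbjerg, J. Phys. A **20**, 5273 (1987).

[8] G. Bonelli, O. Lisovyy, K. Maruyoshi, A. Sciarappa and A. Tanzini, *On Painlevé/gauge theory correspondence*, arXiv:1612.06235.

[9] O. Gamayun and O. Lisovyy, *On self-similar solutions of the vortex filament equation*, arXiv:1903.02105.

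[10] J. Xia, S.-X. Xu and Y.-Q. Zhao, *Clarkson–McLeod solutions of the fourth Painlevé equation and the parabolic cylinder-kernel determinant*, arXiv:2301.05807.

[11] H. Awata, Y. Matsuo, S. Odake and J. Shiraishi, Phys. Lett. B **347**, 49 (1995).

[12] A. G. Abanov and P. B. Wiegmann, Phys. Rev. Lett. **95**, 076402 (2005).

[13] T. Price and A. Lamacraft, *The fine structure of the phonon in one dimension from quantum hydrodynamics*, arXiv:1405.7372.

[14] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford (1995).

[15] A. Borodin and G. Olshanski, *Z-measures on partitions and their scaling limits*, arXiv:math-ph/0210048.

[16] S. Kerov, A. Okounkov and G. Olshanski, Int. Math. Res. Not. **1998**, 173.

[17] G. Olshanski, *Anisotropic Young diagrams and infinite-dimensional diffusion processes with the Jack parameter*, arXiv:0902.3395.

[18] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer (1983).

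[19] P. J. Forrester and S. O. Warnaar, Bull. Amer. Math. Soc. **45**, 489 (2008).
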